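# Extensions between principal series without genericity hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Ext¹ and Ext² between any two mod p, or unitary p-adic, principal series of any split reductive group over ℚ_p, for every p. This proves the p-adic formula predicted by Hauseux, and disproves and corrects his predicted mod p formula. Over a finite extension F of ℚ_p we compute the Ext groups up to degree 2[F:ℚ_p]. We compute them in all degrees when the character has no singular root, and, mod p, for all characters when μ_p ⊂ F. We also treat induction from supersingular representations in arbitrary reductive groups.

## 1. Introduction

### 1.1. Notation

Let $F/\mathbb Q_p$ have degree $d$. Let $\mu(F)$ be its group of roots of unity, and put $\varepsilon(x)=N_{F/\mathbb Q_p}(x)\,|N_{F/\mathbb Q_p}(x)|_p$. Let $E/\mathbb Q_p$ be finite, with integers $\mathcal O$, uniformiser $\varpi$ and residue field $k$. The coefficient field $K$ is $k$ or $E$. We identify algebraic groups with their $F$-points.

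Except in Theorem C and §6, $G$ is split, connected and reductive, with Borel subgroup $B=TN$. The roots in $N$ are **negative**, so our $B$ is the $B^-$ of [H2]. Write $X=X^*(T)$, and let $\Delta$, $W$, $\rho$ be the simple roots, the Weyl group and the half-sum of the positive roots.

A character is a continuous homomorphism $T\to k^\times$ if $K=k$, and $T\to\mathcal O^\times$ if $K=E$. Put $I(\chi)=\operatorname{Ind}_B^G\chi$. For $K=k$, Ext groups are taken in smooth representations. For $K=E$, we take the smooth Ext groups over $\mathcal O/\varpi^m$, pass to the inverse limit and invert $p$. In degree one these are the groups of [H2]; see [H1, Proposition B.2].

Put
$$w\cdot\chi=w(\chi)\,\bigl(\varepsilon\circ(w\rho-\rho)\bigr),\qquad \eta_\beta(\chi)=(\chi\circ\beta^\vee)\,\varepsilon^{\langle\rho,\beta^\vee\rangle}.$$
Then $s_\beta\cdot\chi=\chi\,(\eta_\beta(\chi)^{-1}\circ\beta)$ and $\eta_{w\beta}(w\cdot\chi)=\eta_\beta(\chi)$. A root $\beta$ is **singular** for $\chi$ if $\eta_\beta(\chi)=1$.

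### 1.2. Previous results

Let $F=\mathbb Q_p$. The main theorem of Hauseux [H2, Theorem 1.1], extending [H1], computes $\operatorname{Ext}^1_G(I(\chi'),I(\chi))$ when $\chi'\ne\chi$, and when $\chi'=\chi$ is fixed by no simple reflection. The remaining self-extensions are computed in [H2, §3.2] if the centre is connected and $p$ is odd, and if $\operatorname{char}K=2$. Otherwise that paper gives bounds and predictions (Remarks 3.2.2(ii), 3.2.5(i) and 3.2.7).

In [H3], Hauseux treats induction from supersingular representations in arbitrary reductive groups. He bounds the cokernel of induction on $\operatorname{Ext}^1$, computes it for split groups with connected centre, and leaves its dimension open in general.

In higher degrees, [H1, §5.3] has conditional results. For $K=k$, Heyer [He, Theorem B] computes $\operatorname{Ext}^n_G(I(\chi'),I(\chi))$ unconditionally for all $n$ if $\chi$ has trivial stabiliser, for $n<d$ in general, and for $n=d$ if $\chi'\neq\chi$. For $\mathrm{GL}_2(\mathbb Q_p)$, see Emerton [Em] and Paškūnas [Pa].

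### 1.3. New results

Fix $\chi,\chi'$. Let $\Sigma\subset\Delta$ be the set of simple roots singular for $\chi$. Let $\nu_j$ be the number of $w\in W$ of length $j$ such that $w\cdot\chi'=\chi$ and no inversion of $w$ is singular for $\chi$. Here an inversion is a root $\beta>0$ with $w^{-1}\beta<0$.

**Theorem A.** *Let $F=\mathbb Q_p$, and let $G,p,K,\chi,\chi'$ be arbitrary.*

1. *The cokernel of $\operatorname{Ext}^1_T(\chi',\chi)\hookrightarrow\operatorname{Ext}^1_G(I(\chi'),I(\chi))$ has dimension $\nu_1+\delta$. Here $\delta=0$ except in two cases:*
   - *if $\chi'=\chi$ and $\operatorname{char}K=2$, then $\delta=|\Sigma|$;*
   - *if $\chi'=\chi$ and $\operatorname{char}K=3$, then $\delta$ is the number of direct factors of $G$ isomorphic to $\mathrm{SL}_3$ whose two simple roots lie in $\Sigma$.*
2. *If $\operatorname{char}K\ne2,3$ and $r=\dim T$, then*
$$\dim\operatorname{Ext}^2_G(I(\chi'),I(\chi))=\nu_2+2r\nu_1+\begin{cases}r(2r-1)+|\Sigma|&\text{if }\chi'=\chi,\\0&\text{otherwise.}\end{cases}$$

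For $K=E$, part 1 proves the predictions of [H2, Remarks 3.2.2(ii), 3.2.7]. For $K=k$, it shows that the formula predicted in [H2, Remark 3.2.5(i)] is false. Take $G=\mathrm{SL}_p$ with $p\ge5$, and $\chi'=\chi=\varepsilon^{-1}\circ\rho$. That formula gives a one-dimensional cokernel, but the cokernel is zero.

Theorem A follows from a result for all $F$, which also gives $\operatorname{Ext}^2$ in characteristics 2 and 3. Write $F^\times=\pi^{\mathbb Z}\times\mu(F)\times U$, with coordinates $\lambda_1,\dots,\lambda_d$ on $U\cong\mathbb Z_p^d$. Put
$$e=|\mu(F)|\;\mathrm{val}\cup\lambda_1\cup\dots\cup\lambda_d,\qquad e_\beta=\beta^*e\in H^{d+1}(T,K).$$
Consider the algebra with generators $\tau_\alpha$ ($\alpha\in\Delta$) of degree $d$ and relations
$$\tau_\alpha^2=0,\qquad \tau_\alpha\tau_\beta\tau_\alpha\cdots=(-1)^{d(m_{\alpha\beta}-1)}\,\tau_\beta\tau_\alpha\tau_\beta\cdots.\tag{1}$$
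Each side of the second relation has $m_{\alpha\beta}$ factors, where $m_{\alpha\beta}$ is the order of $s_\alpha s_\beta$. This is the nil-Coxeter algebra for $d$ even, and its spin variant for $d$ odd. It has a basis $(\tau_w)_{w\in W}$ of products along chosen reduced words. Define
$$C(\chi',\chi)=\bigoplus_{w\cdot\chi'=\chi}H^*(T,K)\,\tau_w.$$
For a reduced word $s_{\alpha_1}\cdots s_{\alpha_\ell}$, put $\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)$ and
$$\partial(\lambda\,\tau_{\alpha_1}\cdots\tau_{\alpha_\ell})=\sum_{\beta_i\text{ singular for }\chi}(-1)^{|\lambda|+d(i-1)}\,\lambda e_{\beta_i}\,\tau_{\alpha_1}\cdots\widehat{\tau_{\alpha_i}}\cdots\tau_{\alpha_\ell}.\tag{2}$$

**Theorem B.** *There is a multiplicative spectral sequence with first page $(C(\chi',\chi),\partial)$ converging to $\operatorname{Ext}^*_G(I(\chi'),I(\chi))$. The resulting inequality*
$$\dim\operatorname{Ext}^n_G(I(\chi'),I(\chi))\le\dim H^n(C(\chi',\chi))$$
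*is an equality in each of the following cases:*

- *(a) $n\le2d$;*
- *(b) $G$ has semisimple rank one;*
- *(c) no root is singular for $\chi$;*
- *(d) $K=k$ and $\mu_p\subset F$.*

*In cases (c) and (d), for all $n$,*
$$\operatorname{Ext}^n_G(I(\chi'),I(\chi))\cong\bigoplus_{w\cdot\chi'=\chi}H^{n-d\ell(w)}(T,K).$$

In particular, all Ext groups between mod 2 principal series of split 2-adic groups are determined. We do not prove equality outside (a)–(d).

Now let $G$ be any connected reductive $F$-group and $P=LN$ a standard parabolic subgroup, again with negative roots in $N$. Let $\Delta^\flat$ be the set of simple relative roots that are orthogonal to the roots of $L$ and have a one-dimensional root group. Each $\alpha\in\Delta^\flat$ extends to a character of $L$, and $\alpha^\vee$ is central in $L$.

Let $\sigma,\sigma'$ be absolutely irreducible admissible $k$-representations of $L$. Assume that all proper Jacquet modules of $\sigma'$ vanish. This holds if $\sigma'$ is supersingular [AHV], and is vacuous if $P$ is minimal. Let $\zeta'$ be the central character of $\sigma'$. In this setting put $\eta_\alpha=(\zeta'\circ\alpha^\vee)\varepsilon$ and $\Sigma=\{\alpha\in\Delta^\flat:\eta_\alpha=1\}$.

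**Theorem C.** *The cokernel of $\operatorname{Ext}^d_L(\sigma',\sigma)\hookrightarrow\operatorname{Ext}^d_G(\operatorname{Ind}_P^G\sigma',\operatorname{Ind}_P^G\sigma)$ has dimension*
$$\#\{\alpha\in\Delta^\flat\setminus\Sigma:\ \sigma'\otimes(\eta_\alpha^{-1}\circ\alpha)\cong\sigma\}+\delta.$$
*If $\sigma'\not\cong\sigma$, then $\delta=0$. If $\sigma'\cong\sigma$, then $\delta$ is the dimension of the space of linear relations among the classes $e_\alpha\cup\mathrm{id}_\sigma\in\operatorname{Ext}^{d+1}_L(\sigma,\sigma)$, $\alpha\in\Sigma$. In that case:*

- *$\delta=|\Sigma|$ if $\mu_p\subset F$;*
- *$\delta=0$ if $\mu_p\not\subset F$ and $p\ne3$;*
- *otherwise $\delta$ is at most the number of components of type $A_2$ of $\Delta^\flat$ contained in $\Sigma$.*

For $p\neq3$, this gives a closed formula for the dimension left open in [H3].

**Method and credit.** The groups on the first page are those found by Hauseux [H1] and Heyer [He]. What is new is their product structure, the differential, and the degeneration statements. We imitate the classical factorisation of intertwining operators into rank-one Tate integrals. Haar measure becomes an Ext class of degree $d$, and $e$ is the residue of the corresponding Tate integral. For $F=\mathbb Q_p$, $K=k$ and $p$ odd, the class $e_\alpha$ already appears in [H2, Remark 3.1.7].

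## 2. Homological preliminaries

Until §4.3 we work with smooth representations over $A=\mathcal O/\varpi^m$. Free and injective $A$-modules coincide. The letter $J$ denotes an arbitrary free $A$-module with trivial action, and $D(H)$ is the bounded derived category of a $p$-adic Lie group $H$.

For representations that are free over $A$, derived reduction gives transition maps on Ext as $m$ varies. These commute with composition, restriction, inflation, compact induction and connecting maps.

If $M$ is a compact $p$-adic Lie group, then $H^i(M,A)$ is finite [La]. Hence:

$(*)$ For $i>0$, restriction to a small enough open subgroup of $M$ kills $H^i(M,J)$.

Let $N$ be $F$ or the unipotent radical of a parabolic subgroup. Then $N$ is the increasing union of the images $N_j$ of a compact open subgroup under the powers of an automorphism. By $(*)$, the system $H^i(N_j,J)$ is pro-zero for $i>0$, and it is constant for $i=0$. The Milnor sequence gives
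$$H^i(N,J)=0\qquad(i>0).\tag{3}$$

Let $N$ be a closed subgroup of $H$. A morphism in $D(H)$ is an **$N$-equivalence** if it induces isomorphisms on $\operatorname{Ext}^*_N(-,J)$ for all $J$.

**Lemma 1.** *Let $N$ be closed and normal in $H$. Let $V,V'$ be representations of $H/N$ that are free over $A$.*

1. *An $N$-equivalence in $D(H)$ induces isomorphisms on $\operatorname{Ext}^*_H(-,V)$. In particular it is an $H$-equivalence.*
2. *If (3) holds, inflation $\operatorname{Ext}^*_{H/N}(V',V)\to\operatorname{Ext}^*_H(V',V)$ is bijective.*
3. *Let $Y$ be a representation of $H$, and let $\tau:Y\to A[n]$ be an $N$-equivalence in $D(N)$. Suppose $h\tau=\psi(h)^{-1}\tau$ for a smooth character $\psi$ of $H/N$. Then $\tau$ extends uniquely to a class in $\operatorname{Ext}^n_H(Y,\psi)$.*

*Proof.* Put $cJ=\operatorname{Ind}_N^HJ$. With $M$ running over the compact open subgroups of $H$,
$$R^i\operatorname{Ind}_N^HJ=\varinjlim_M\prod_{h\in N\backslash H/M}H^i\bigl(h(N\cap M)h^{-1},J\bigr).$$
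This vanishes for $i>0$ by $(*)$. Therefore $\operatorname{Ext}_H^*(-,cJ)=\operatorname{Ext}_N^*(-,J)$.

The representation $cJ$ of $H/N$ is injective, and it is free over $A$. The orbit map embeds $V$ as an $A$-direct summand of $cJ$, where $J$ is the underlying module of $V$. So $V$ has a resolution by such objects. This proves 1. It also proves 2, because (3) gives $\operatorname{Ext}^i_N(V',J)=0$ for $i>0$.

In 3, $\operatorname{Ext}^i_N(Y,V)$ is zero for $i<n$ and is $V\tau$ for $i=n$. Dimension shifting shows that $\operatorname{Ext}^i_H(Y,V)=0$ for $i<n$, and that restriction to $N$ is injective in degree $n$. Let $\tilde\tau\in\operatorname{Ext}^n_H(Y,cA)$ correspond to $\tau$. Its restriction is an $H$-invariant element $f\tau$ with $f\in cA$ and $f(1)=1$, so $f=\psi$. The image of $\tilde\tau$ in $\operatorname{Ext}^n_H(Y,cA/A\psi)$ thus restricts to zero, and so is zero. Hence $\tilde\tau$ comes from $\operatorname{Ext}^n_H(Y,\psi)$. ∎

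An algebraic subgroup $N'$ of a unipotent group $N$ is subnormal. By part 1, an $N'$-equivalence in $D(N)$ is therefore an $N$-equivalence.

## 3. The Haar class and its residue

Write $\mathcal S(Y)$ for the locally constant compactly supported functions $Y\to A$. Groups act by $(g\varphi)(y)=\varphi(g^{-1}y)$.

Let $\Lambda\cong\mathbb Z_p^d$. The Koszul resolution computes $\operatorname{Ext}^*_\Lambda(\mathcal S(\Lambda),J)$ as the Koszul cohomology of $J[[x_1,\dots,x_d]]$. So it is concentrated in degree $d$, and composition with $1_\Lambda:A\to\mathcal S(\Lambda)$ identifies it with $H^d(\Lambda,J)=\operatorname{Hom}(\wedge^d\Lambda,J)$.

Suppose $\Lambda$ is open in $H=F$ or $H=F^\times$. Then $\mathcal S(H)=\text{c-ind}_\Lambda^H\mathcal S(\Lambda)$. So $\operatorname{Ext}^*_H(\mathcal S(H),J)$ is concentrated in degree $d$, and
$$\operatorname{Ext}^d_H(\mathcal S(H),J)\xrightarrow{\ \sim\ }H^d(\Lambda,J),\qquad \xi\mapsto\xi_\Lambda:=\xi|_\Lambda\circ1_\Lambda.\tag{4}$$

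Let $\mathrm{Aff}=F\rtimes F^\times$, and view $\varepsilon$ as a character of it.

**Proposition 2.** *There is an $F$-equivalence $\tau:\mathcal S(F)\to\varepsilon[d]$ in $D(\mathrm{Aff})$, compatible with change of $m$.*

*Proof.* Fix a generator $\theta$ of $\operatorname{Hom}(\wedge^d_{\mathbb Z_p}\mathcal O_F,\mathbb Z_p)$. Define $\tau\in\operatorname{Ext}_F^d(\mathcal S(F),A)$ by $\tau_{\mathcal O_F}=\theta$. It is an $F$-equivalence by (3) and (4).

For lattices $\Lambda'\subset\Lambda$, the function $1_\Lambda$ is the sum of the translates of $1_{\Lambda'}$. So $\tau_\Lambda$ is the corestriction of $\tau_{\Lambda'}$. Normalise $\operatorname{vol}(\mathcal O_F)=1$. Corestriction after restriction is multiplication by the index, so corestriction takes the generator $\operatorname{vol}(\Lambda')\theta$ of $H^d(\Lambda',\mathbb Z_p)$ to the generator $\operatorname{vol}(\Lambda)\theta$. Hence $\tau_\Lambda=\operatorname{vol}(\Lambda)\theta$ for every lattice $\Lambda$.

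Dilation by $a$ multiplies volumes by $|N_{F/\mathbb Q_p}a|_p$ and $\theta$ by $N_{F/\mathbb Q_p}a$. Thus
$$\tau_{a\Lambda}(ay_1,\dots,ay_d)=\varepsilon(a)\,\tau_\Lambda(y_1,\dots,y_d).$$
This says that $a\tau=\varepsilon(a)^{-1}\tau$. Apply Lemma 1(3). ∎

Let $\eta:F^\times\to A^\times$ be a smooth character. In $D(F^\times)$ define
$$\kappa_\eta:\ \mathcal S(F^\times)\xrightarrow{\ h\mapsto\eta\varepsilon^{-1}h\ }\mathcal S(F)\otimes\eta\varepsilon^{-1}\xrightarrow{\ \tau\otimes1\ }\eta[d].$$
Let $z_\eta\in H^{d+1}(F^\times,\eta)$ be the composite of $\kappa_\eta$ with the class of
$$0\to\mathcal S(F^\times)\to\mathcal S(F^\times\cup\{\infty\})\to A\to0.\tag{5}$$

**Proposition 3.** *The class $z_\eta$ is killed by $\eta(a)-1$ for every $a\in F^\times$. For $\eta=1$ we have $z_1=ue$, with $u\in\mathcal O^\times$ independent of $m$.*

*Proof.* The first assertion holds for all of $H^*(F^\times,\eta)$, because $F^\times$ is abelian.

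*Step 1: $\kappa_1$ generates $\operatorname{Ext}^d_{F^\times}(\mathcal S(F^\times),A)\cong A$.* We may assume $A=k$. Let $M\subset\mathrm{Aff}$ consist of the maps $x\mapsto ax+b$ with $a-1,b\in p^2\mathcal O_F$. It is a uniform pro-$p$ group of dimension $2d$. By Lazard's theorem, $H^*(M,k)$ is the exterior algebra on the $2d$-dimensional space $H^1(M,k)$ ([La, V.2.2]; see also [SW, Theorem 5.1.5]).

The translation subgroup $M_1$ and the dilation subgroup $M_2$ of $M$ both act simply transitively on $Y=1+p^2\mathcal O_F$. Put
$$c=\tau|_M\circ1_Y\in H^d(M,k).$$
Then $c|_{M_1}=\tau_{M_1}\ne0$. Also $c|_{M_2}=(\kappa_1)_{M_2}$, since $\varepsilon=1$ in $k$ on $Y$. By (4), it suffices to show $c|_{M_2}\neq0$.

Let $x_1,\dots,x_d\in H^1(M,k)$ be the coordinates of the homomorphism
$$M\to\mathcal O_F/p,\qquad g\mapsto(g(1)-1)/p^2.$$
They vanish on the stabiliser of $1\in Y$. By Shapiro's lemma their images in $H^1(M,\mathcal S(Y))$ vanish, so $c\cup x_i=0$ for all $i$. In an exterior algebra this forces $c$ to be a multiple of $x_1\cdots x_d$, and the multiple is nonzero. The $x_i$ restrict to a basis of $H^1(M_2,k)$. Hence $c|_{M_2}\ne0$.

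*Step 2.* Let $q:\mathcal S(F^\times)\to\mathcal S(U)$ be summation over the fibres of $F^\times\to U$. Let $\xi\in\operatorname{Ext}^d_U(\mathcal S(U),A)$ satisfy $\xi\circ1_U=\lambda_1\cup\dots\cup\lambda_d$, and inflate it to $F^\times$. By (4), $\xi\circ q$ is also a generator. So $\kappa_1$ is a unit multiple of $\xi\circ q$, compatibly in $m$.

The extension (5) is given by the cocycle $a\mapsto1_{|x|\ge|a|}-1_{|x|\ge1}$. Its image under $q$ is $a\mapsto|\mu(F)|\operatorname{val}(a)\,1_U$. Composing with $\xi$ gives $\pm e$. ∎

## 4. The spectral sequence

### 4.1. The support filtration

For a representation $V$ of $B$, let $I_w(V)$ be the space of locally constant $f:Bw^{-1}B\to V$ with $f(bg)=bf(g)$ and compact support modulo $B$. This is an exact endofunctor of the category of $B$-representations. Multiplication of cells gives $I_wI_{w'}=I_{ww'}$ when the lengths add.

Choose injective resolutions $\chi\to R_\chi$ over $B$. Then $I(R_\chi)$ is an injective resolution of $I(\chi)$. The complexes
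$$\operatorname{Hom}^\bullet_G(I(R_{\chi'}),I(R_\chi))=\operatorname{Hom}^\bullet_B(I(R_{\chi'}),R_\chi)$$
compute the Ext groups and their Yoneda products.

Let $G_{\le j}$ be the union of the Bruhat cells of length at most $j$; it is closed. Say that $\varphi\in\mathrm{Fil}_j$ if $(\varphi f)(1)$ depends only on $f|_{G_{\le j}}$. Then $(\varphi f)(g)$ depends only on $f|_{G_{\le j}\,g}$. Since $G_{\le j}G_{\le j'}\subset G_{\le j+j'}$, composition respects the filtration.

Restriction of functions to a closed union of cells is surjective, and the terms of $R_\chi$ are injective. Hence
$$\mathrm{Fil}_j/\mathrm{Fil}_{j-1}=\bigoplus_{\ell(w)=j}\operatorname{Hom}_B^\bullet(I_w(R_{\chi'}),R_\chi).$$
We obtain a convergent spectral sequence with first page
$$\mathsf E_1(\chi',\chi)=\bigoplus_{w\in W}\operatorname{Ext}^*_B(I_w(\chi'),\chi).$$
The differential $\partial_j$ on $\mathsf E_j$ raises total degree by one, lowers length by $j$, and satisfies the Leibniz rule.

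For composable classes $x,y$ in the summands indexed by $w,w'$, the product is
$$xy=\begin{cases}x\circ I_w(y)&\text{if }\ell(ww')=\ell(w)+\ell(w'),\\0&\text{otherwise.}\end{cases}\tag{6}$$
To see this, lift $x,y$ to cochains supported on the closures of their cells. Multiplication maps $\overline{Bw'^{-1}B}\times^B\overline{Bw^{-1}B}$ into cells of length less than $\ell(w)+\ell(w')$, with one exception. When the lengths add, the product of the two open cells maps isomorphically onto $B(ww')^{-1}B$.

### 4.2. Intertwining classes

Fix a pinning. For $\alpha\in\Delta$, let $u(x)$, $v(x)$, $n_\alpha$ be the images of
$$\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
under the corresponding map $\mathrm{SL}_2\to G$. The root group $U_{-\alpha}=v(F)$ lies in $N$.

Let $V$ be a representation of $T$. Sending $f$ to $x\mapsto f(n_\alpha v(x))$ gives a natural isomorphism
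$$I_{s_\alpha}(V)=\mathcal S(F)\otimes s_\alpha(V).\tag{7}$$
Here $B$ acts on $\mathcal S(F)$ through $\mathrm{Aff}$. An element $t\in T$ acts as dilation by $\alpha(t)^{-1}$, and $v(b)$ acts as translation by $-b$. The other root groups act trivially. Thus $\tau\otimes1$ defines a $U_{-\alpha}$-equivalence in $D(B)$:
$$\tau_\alpha:I_{s_\alpha}(\chi)\to(s_\alpha\cdot\chi)[d].$$

**Lemma 4.** *The product $\tau_w:I_w(\chi)\to(w\cdot\chi)[d\ell(w)]$ along any reduced word for $w$ is an $N$-equivalence.*

*Proof.* Let $\overline N$ be opposite to $N$. The group $N_w=N\cap w\overline Nw^{-1}$ acts simply transitively on $B\backslash Bw^{-1}B$. We show by induction on $\ell(w)$ that $\tau_w$ is an $N_w$-equivalence. This suffices by the remark after Lemma 1.

Write $\tau_w=\tau_\alpha\circ I_{s_\alpha}(\tau_{w'})$. We have $N_w=U_{-\alpha}\ltimes H$, where $H=n_\alpha^{-1}N_{w'}n_\alpha$. The first factor $\tau_\alpha$ is a $U_{-\alpha}$-equivalence, hence an $N_w$-equivalence.

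Over $N_w$, the second factor is $\text{c-ind}_H^{N_w}(\tau')$, where $\tau':\mathcal S(H)\to A[d\ell(w')]$ is the conjugate of $\tau_{w'}$. By induction $\tau'$ is an $H$-equivalence. The representation $\mathcal S(H)=\mathcal S(U_{-\alpha}\backslash N_w)$ extends to $N_w$. The divisible group $N_w/H$ acts trivially on the finite module $A\tau'$. By Lemma 1(3), $\tau'$ extends to $N_w$.

The projection formula now identifies $\text{c-ind}_H^{N_w}(\tau')$ with $\mathrm{id}_{\mathcal S(H\backslash N_w)}\otimes\tau'$. Over $H$ this is a direct sum of copies of $\tau'$. So it is an $H$-equivalence, hence an $N_w$-equivalence. ∎

Lemmas 1 and 4 give
$$\mathsf E_1(\chi',\chi)=\bigoplus_{w\in W}\operatorname{Ext}^*_T(w\cdot\chi',\chi)\,\tau_w.\tag{8}$$

### 4.3. Passage to $K$

For $K=k$, take $m=1$.

For $K=E$, note that the spectral sequence comes from the long exact sequences of $\operatorname{Ext}_B(-,\chi)$ for the Bruhat filtration of $I(\chi')$. It is therefore compatible with change of $m$, and so are the products, by (6). All its terms are finite in each degree, by (8). Inverse limits are exact on finite modules, so we may take the limit and invert $p$.

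In both cases $\operatorname{Ext}_T^*$ between distinct characters vanishes over $K$. So (8) becomes $C(\chi',\chi)$. The edge map from length zero is the map induced by $I$.

### 4.4. The differential

**Proposition 5.** *After rescaling $\tau$ by an element of $\mathcal O^\times$, the following hold on the first page over $K$.*

1. *$\partial_1\tau_\alpha=e_\alpha$ if $\alpha$ is singular for the source character, and $\partial_1\tau_\alpha=0$ otherwise.*
2. *$\tau_\alpha\lambda=(-1)^{d|\lambda|}s_\alpha(\lambda)\tau_\alpha$ for $\lambda\in H^*(T,K)$.*
3. *The relations (1) hold.*

*Proof.* 1. Let $P_\alpha=B\cup Bs_\alpha B$. Up to a fixed sign, $\partial_1\tau_\alpha$ is the composite of $\tau_\alpha$ with the class of
$$0\to I_{s_\alpha}(\chi)\to\operatorname{Ind}_B^{P_\alpha}\chi\to\chi\to0.\tag{9}$$
By Lemma 1(2), we may compute it after restriction to $T$.

Consider the $T$-stable subspace of functions supported in $Bu(F)$. The formula $h(x)=f(u(1/x))$ identifies it with $\mathcal S(F^\times\cup\{\infty\})\otimes\chi$, where $t$ acts on the first factor as dilation by $\alpha(t)^{-1}$. For $x\neq0$ we have
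$$n_\alpha v(x)=\begin{pmatrix}x&0\\-1&x^{-1}\end{pmatrix}u(1/x).$$
Therefore $f(n_\alpha v(x))=(\eta\varepsilon^{-1})(x)\,h(x)$, where $\eta=\eta_\alpha(\chi)$.

So (9), restricted to $T$ and twisted by $\chi^{-1}$, is obtained by pushing out (5) along $h\mapsto\eta\varepsilon^{-1}h$ and then pulling back along $-\alpha:T\to F^\times$. Hence
$$\partial_1\tau_\alpha=\pm(-\alpha)^*z_\eta.\tag{10}$$
Since $e_{-\alpha}=(-1)^{d+1}e_\alpha$, Proposition 3 gives the claim.

2. By (7), $I_{s_\alpha}(\lambda)=1\otimes s_\alpha(\lambda)$ and $\tau_\alpha=\tau\otimes1$. These commute up to the Koszul sign.

3. The relation $\tau_\alpha^2=0$ follows from (6). Let $x=\tau_\alpha\tau_\beta\cdots$ and $y=\tau_\beta\tau_\alpha\cdots$, each with $m_{\alpha\beta}$ factors. By (8), $x=cy$ over $A$ for some $c\in A^\times$. By Lemma 4, $c$ can be computed after restriction to $N$.

The $n_\alpha$ satisfy the braid relations [Sp, Proposition 9.3.2]. So both words give the same representative of the Bruhat cell. In the coordinates on the cell given by this representative, the restrictions of $x$ and $y$ to $N$ do not involve $\chi$. Thus $c$ is independent of $\chi$, and it is unchanged on passing to the simply connected cover of the derived group. As $m$ varies it defines an element of $\mathcal O^\times$.

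We may therefore compute $c$ with $G$ simply connected, $K=E$ and $\chi=\varepsilon^{-1}\circ\rho$. Then every root is singular. Let $x',y'$ be $x,y$ with the last factor removed, and put $\iota=(-1)^{d(m_{\alpha\beta}-1)}$. Parts 1 and 2 and the Leibniz rule give
$$\partial_1x=e_\alpha y'+\iota\, e_\beta x',\qquad \partial_1y=e_\beta x'+\iota\, e_\alpha y'.$$
Since $e_\alpha\ne0$ over $E$, we get $c=\iota$. ∎

The Leibniz rule now shows that $\partial_1$ is the differential (2). This proves the first assertion of Theorem B.

## 5. Proofs of Theorems A and B

### 5.1. Theorem B, cases (b), (c), (d)

A $\partial_1$-cycle of length at most one is a permanent cycle, because $\partial_j$ lowers length by $j$. By the Leibniz rule, sums of products of such cycles are permanent cycles too.

This proves (b). In case (c), no root is singular for any character in $W\cdot\chi$. In case (d), $p$ divides $|\mu(F)|$, so $e=0$ over $k$. In both cases every $\tau_\alpha$ is a cycle, so every $\lambda\tau_w$ is a permanent cycle. The spectral sequence degenerates at its first page. ∎

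### 5.2. Relations among the classes $e_\gamma$

For §§5.2–5.3 we exclude case (d). In particular $\operatorname{char}K\ne2$. Put $X_K=X\otimes K$. The basis $\mathrm{val},\lambda_1,\dots,\lambda_d$ gives
$$H^*(T,K)=(\wedge^*X_K)^{\otimes(d+1)},\qquad e_\gamma=|\mu(F)|\,\gamma^{\otimes(d+1)},$$
and $|\mu(F)|\neq0$ in $K$. For $\alpha\in\Delta$, put $\Gamma_\alpha=(\Delta\setminus\{\alpha\})\cup s_\alpha(\Delta\setminus\{\alpha\})$.

Let $\Phi_0$ be an irreducible component of the root system, with root lattice $\mathsf Q$ and weight lattice $\mathsf P$. The map $\mathsf Q_K\to\mathsf P_K$ is given by the Cartan matrix. It is injective except in the following cases with $K=k$, where its kernel is spanned by the indicated vector $u$ (Bourbaki numbering):
$$A_{n-1},\ p\mid n:\quad u=\sum_i i\alpha_i;\qquad\qquad E_6,\ p=3:\quad u=\alpha_1-\alpha_3+\alpha_5-\alpha_6.\tag{11}$$
Except for $A_2$, the support of $u$ contains at least four simple roots. At most two of them are adjacent to any given simple root.

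**Lemma 6.** *Let $\Gamma$ be $\Delta$ or $\Gamma_\alpha$. Suppose $\sum_{\gamma\in\Gamma}c_\gamma e_\gamma=0$, with $c_\gamma\ne0$ for some $\gamma\in\Phi_0$. Then $\operatorname{char}K=3$ and one of the following holds:*

- *$\Phi_0$ is the root system of a direct factor $\mathrm{SL}_3$ of $G$;*
- *$\Gamma=\Gamma_\alpha$, $\Phi_0$ has type $G_2$, and $\alpha$ is its short simple root.*

*Proof.* Restriction to the coroots of $\Phi_0$ gives a map $X\to\mathsf P$ that kills the other components. Each $\gamma\in\Phi_0$ is nonzero in $\mathsf P_K$, since $\langle\gamma,\gamma^\vee\rangle=2$. Independent vectors stay independent when each is tensored with a nonzero vector. So the squares $\gamma^2$, for $\gamma\in\Gamma\cap\Phi_0$, must be dependent in $\operatorname{Sym}^2\mathsf P_K$.

First consider these squares in $\operatorname{Sym}^2\mathsf Q_K$, as polynomials in the simple roots. A nonsimple element of $\Gamma_\alpha$ is $\beta+j\alpha$, with $\beta$ adjacent to $\alpha$ and $1\le j\le3$. Its square is the only one containing the monomial $\alpha\beta$, whose coefficient is $2j$. So the squares are independent in $\operatorname{Sym}^2\mathsf Q_K$, unless we are in the stated $G_2$ case.

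We are left with the cases (11). There a nonzero combination of the squares equals $uv$ for some $v=\sum v_i\alpha_i$. Write $u=\sum u_i\alpha_i$. Then $u_iv_j+u_jv_i=0$ for all $i\neq j$, except possibly when $\Gamma=\Gamma_\alpha$ and the pair consists of $\alpha$ and a neighbour.

Suppose $\Phi_0$ is not $A_2$. Choose three roots in the support of $u$, different from $\alpha$ if $\Gamma=\Gamma_\alpha$. Their ratios $v_i/u_i$ are pairwise opposite, so they vanish. One of the three is not adjacent to $\alpha$. Pairing it with each other simple root gives $v=0$, a contradiction.

So $\Phi_0=A_2$ and $\operatorname{char}K=3$. Here $\Gamma\cap\Phi_0$ is a basis $\gamma_1,\gamma_2$ of $\mathsf Q$, and the images of $\gamma_1,\gamma_2$ in $\mathsf P_K$ are proportional. Apply $X_K\to\mathsf P_K$ to just the first tensor factor of the original relation. We get a nontrivial relation between $\gamma_1^{\otimes d}$ and $\gamma_2^{\otimes d}$ in $X_K^{\otimes d}$.

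Thus $\mathsf Q/3\to X/3$ is not injective, and $(\alpha_1-\alpha_2)/3\in X$. It follows that $X$ contains $\mathsf P\subset\mathsf Q\otimes\mathbb Q$, and this inclusion splits $X\to\mathsf P$. So the root datum of $\mathrm{SL}_3$ is a direct summand of that of $G$. ∎

Conversely, for $\mathrm{SL}_3$ in characteristic 3, the simple roots satisfy $\alpha\equiv\beta\equiv-(\alpha+\beta)$ modulo $3X$. Hence
$$e_\alpha=e_\beta=(-1)^{d+1}e_{\alpha+\beta}\ne0.\tag{12}$$

### 5.3. Theorem B, case (a)

Classes of length $j$ have degree at least $jd$. So the only higher differential that can affect degrees at most $2d$ is $\partial_2$ on the space $Z_2$ of cycles
$$x=\sum_{\ell(w)=2,\ w\cdot\chi'=\chi}c_w\tau_w,\qquad c_w\in K.$$
The map $\gamma\mapsto s_\gamma s_\alpha$ is a bijection from $\Gamma_\alpha$ to the elements of length two above $s_\alpha$. By (2), the cycle condition is
$$\sum_{\gamma\in\Gamma_\alpha\text{ singular}}\pm\,c_{s_\gamma s_\alpha}\,e_\gamma=0\qquad\text{for all }\alpha\in\Delta.\tag{13}$$

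The target of $\partial_2$ has length zero, so we may assume $\chi'=\chi$. We show that every $x\in Z_2$ is a sum of products of cycles of length one. By §5.1 this finishes the proof.

If $w$ has no singular inversion, then $\tau_w$ is such a product. We discard these terms. Any remaining $w=s_\alpha s_\beta$ fixes $\chi$, and so does $s_\alpha$ or $s_\alpha s_\beta s_\alpha$. Thus $s_\alpha$ and $s_\beta$ both fix $\chi$. If $\{\alpha,\beta\}$ is a component of type $A_2$ or $G_2$, its roots are primitive in $X$, so they are surjective as maps $T\to F^\times$. In that case all roots of the component are singular.

Write $G$ as a direct product of copies of $\mathrm{SL}_3$ and a group with no such factor. The complex $C(\chi,\chi)$ is the graded tensor product of the complexes of the factors. The differential raises the $H^*(T,K)$-degree, so the cycles with scalar coefficients form the part of cohomology where that degree is zero. By the Künneth formula, $Z_2$ is spanned by the spaces $Z_2$ of the factors and by products of cycles of length one. We may therefore treat the factors separately.

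*Suppose $\operatorname{char}K\ne3$, or $G$ has no factor $\mathrm{SL}_3$.* If a remaining $w$ does not belong to a component of type $G_2$, choose a singular inversion $\gamma$ and write $w=s_\gamma s_\alpha$. Then (13) and Lemma 6 give $c_w=0$. If $w$ belongs to a component of type $G_2$, both its inversions are singular. We use (13) for the long simple root and again get $c_w=0$.

*Suppose $\operatorname{char}K=3$ and $G=\mathrm{SL}_3$.* If any term remains, all roots are singular. By (12),
$$\partial(\tau_\alpha\tau_\beta)=e_\alpha(\tau_\beta-\tau_\alpha)=-\partial(\tau_\beta\tau_\alpha).$$
So $Z_2$ is spanned by $\tau_\alpha\tau_\beta+\tau_\beta\tau_\alpha=-(\tau_\alpha-\tau_\beta)^2$, and $\tau_\alpha-\tau_\beta$ is a cycle. ∎

### 5.4. Theorem A

Let $d=1$. By Theorem B(a), it suffices to compute $H^1(C)$ and $H^2(C)$.

The cokernel in part 1 is the kernel of $\partial$ on $\bigoplus_{s_\alpha\cdot\chi'=\chi}K\tau_\alpha$. The nonsingular roots contribute $\nu_1$. Singular roots occur only if $\chi'=\chi$, and they contribute the space of relations among the $e_\alpha$, $\alpha\in\Sigma$. In characteristic 2 all these classes vanish. Otherwise, Lemma 6 and (12) show that relations exist only in characteristic 3. There, each factor $\mathrm{SL}_3$ with both simple roots in $\Sigma$ gives exactly one relation. This proves part 1.

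For part 2, let $\operatorname{char}K\neq2,3$. We compute $H^2(C)$ length by length.

*Length two.* By (13) and Lemma 6, the cycles are spanned by the $\tau_w$ with no singular inversion. They contribute $\nu_2$.

*Length zero.* This occurs only if $\chi'=\chi$. By Lemma 6 it contributes $\binom{2r}2-|\Sigma|$.

*Length one.* There are no boundaries. The nonsingular roots contribute $2r\nu_1$. If $\chi'=\chi$, we must also count the tuples $(\lambda_\alpha)\in H^1(T,K)^\Sigma$ with $\sum\lambda_\alpha e_\alpha=0$. Since $H^1(T,K)=X_K\oplus X_K$, these form two copies of the solution space of
$$\sum_{\alpha\in\Sigma}(x_\alpha\wedge\alpha)\otimes\alpha=0,\qquad x_\alpha\in X_K.$$
Put $x_\alpha=0$ for $\alpha\notin\Sigma$, and project the last factor to $\mathsf P_K$ for one component. Outside the cases (11), this gives $x_\alpha\wedge\alpha=0$ on that component.

In the cases (11), it gives $x_{\alpha_i}\wedge\alpha_i=u_iz$ for some $z\in\wedge^2X_K$. Then $z\wedge\alpha_i=0$ for all $\alpha_i$ in the support of $u$. These roots span a space of dimension at least three, so $z=0$.

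So the solutions are exactly the tuples with $x_\alpha\in K\alpha$, and the singular roots contribute $2|\Sigma|$. Adding the contributions proves part 2. ∎

## 6. Proof of Theorem C

For a double coset $PnP$, let $V_n$ be the corresponding graded piece of the Bruhat filtration of $\operatorname{Ind}_P^G\sigma'$. Take $n$ to represent a Weyl group element of minimal length in its double coset.

We use Heyer's geometrical lemma [He, Theorem A]. Let $\mathrm L(N,-)$ denote derived coinvariants, the left adjoint of inflation. The lemma gives
$$\mathrm L(N,V_n)\cong\operatorname{Ind}_{L\cap n^{-1}Pn}^L\bigl(\omega_n\otimes n_*^{-1}\,\mathrm L(L\cap nNn^{-1},\sigma')\bigr).$$
Here $n_*^{-1}$ is conjugation, and $\omega_n$ is a character placed in cohomological degree $-d\dim_F(N\cap n^{-1}\overline Nn)$.

For a nontrivial double coset, it follows that $\operatorname{Ext}^i_P(V_n,\sigma)=0$ for $i<d$. This group also vanishes for $i=d$, unless the dimension above is one and $\sigma'$ has nonzero coinvariants under $L\cap nNn^{-1}$. By our hypothesis on $\sigma'$, the second condition forces $n$ to normalise $L$. Together the conditions say that $n$ represents $s_\alpha$ for some $\alpha\in\Delta^\flat$.

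For such an $\alpha$, the root groups $U_{\pm\alpha}$ generate an image of $\mathrm{SL}_2$. An element $l\in L$ acts on it as conjugation by $\operatorname{diag}(\alpha(l),1)$. Thus $n_\alpha ln_\alpha^{-1}=l\,\alpha^\vee(\alpha(l))^{-1}$, and
$$s_\alpha(\sigma')\otimes(\varepsilon^{-1}\circ\alpha)=\sigma'\otimes(\eta_\alpha^{-1}\circ\alpha).$$
Formula (7) holds with $(P,L,\sigma')$ in place of $(B,T,V)$. So $\tau\otimes1$ is an $N$-equivalence from $V_{n_\alpha}$ to $\sigma'\otimes(\eta_\alpha^{-1}\circ\alpha)[d]$. Lemma 1 and the Bruhat filtration give an exact sequence
$$0\to\operatorname{Ext}^d_L(\sigma',\sigma)\to\operatorname{Ext}^d_G(\operatorname{Ind}_P^G\sigma',\operatorname{Ind}_P^G\sigma)\to\bigoplus_{\alpha\in\Delta^\flat}\operatorname{Hom}_L\bigl(\sigma'\otimes(\eta_\alpha^{-1}\circ\alpha),\sigma\bigr)\to\operatorname{Ext}^{d+1}_L(\sigma',\sigma).$$

The calculation leading to (10) applies without change, because $\alpha^\vee(x)$ acts on $\sigma'$ by a scalar. So the last map sends $\varphi$ in the $\alpha$-summand to
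$$\pm\,\varphi\circ\bigl(\mathrm{id}_{\sigma'}\otimes(-\alpha)^*z_{\eta_\alpha}\bigr).$$
By Proposition 3, this is zero if $\alpha\notin\Sigma$, and is a unit multiple of $e_\alpha\cup\varphi$ if $\alpha\in\Sigma$. Schur's lemma now gives the dimension formula.

If $\mu_p\subset F$, then $e=0$ and $\delta=|\Sigma|$. Otherwise, pull a relation back along
$$\prod_{\alpha\in\Delta^\flat}\alpha^\vee:(F^\times)^{\Delta^\flat}\to L.$$
The image is central, so $\sigma$ pulls back to a multiple of a character. We obtain the same relation among the $e_\alpha$ on $(F^\times)^{\Delta^\flat}$. This is the maximal torus of the split simply connected group with Dynkin diagram $\Delta^\flat$. Lemma 6 and (12), applied to that group, give the last two assertions. ∎

## References

[AHV] N. Abe, G. Henniart, M.-F. Vignéras, *Modulo p representations of reductive p-adic groups: functorial properties*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1703.05599.

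[Em] M. Emerton, *Ordinary parts of admissible representations of p-adic reductive groups II. Derived functors*, Astérisque 331 (2010).

[H1] J. Hauseux, *Extensions entre séries principales p-adiques et modulo p de G(F)*, J. Inst. Math. Jussieu 15 (2016); arXiv:1307.1818.

[H2] J. Hauseux, *Compléments sur les extensions entre séries principales p-adiques et modulo p de G(F)*, Bull. Soc. Math. France 145 (2017), 161–192. Numbering follows arXiv:1407.4630.

[H3] J. Hauseux, *Parabolic induction and extensions*, Algebra Number Theory 12 (2018); arXiv:1607.02031.

[He] C. Heyer, *The geometrical lemma for smooth representations in natural characteristic*, arXiv:2303.14721.

[La] M. Lazard, *Groupes analytiques p-adiques*, Publ. Math. IHÉS 26 (1965).

[Pa] V. Paškūnas, *The image of Colmez's Montreal functor*, Publ. Math. IHÉS 118 (2013).

[Sp] T. A. Springer, *Linear Algebraic Groups*, 2nd ed., Birkhäuser, 1998.

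[SW] P. Symonds, T. Weigel, *Cohomology of p-adic analytic groups*, in *New Horizons in pro-p Groups*, Birkhäuser, 2000.
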